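\documentclass[format=acmsmall,nonacm]{acmart}
\newcommand{\mimp}{\mathrel{-\mkern-6mu*}}
\newcommand{\munit}{\top^*}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Logf}{\mathrm{Log}_{\mathrm{fin}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\BBI}{\mathrm{BBI}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\step}[1]{\leadsto_{#1}}

\begin{document}
\title{A Decidability Dichotomy for Abstract Separation Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abstract separation logic is obtained by interpreting the connectives $*$ and $\mimp$ in a chosen class of separation algebras. Undecidability is known for many such classes and for many concrete memory models. It is natural to ask whether some other choice of resources would give a decidable logic.

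We show that no choice does, unless it puts a fixed bound on the size of resources. If a class of separation algebras contains arbitrarily long chains of resources, each a part of the next, then its logic is undecidable, and so is every set of formulae lying between that logic and intuitionistic BI. The logic remains undecidable without the magic wand, under finite valuations and, when the unit is indivisible, with a single propositional variable. For algebras with cross-split we prove the converse, and obtain a dichotomy: such a class is covered by a decidable abstract separation logic if and only if its chains have bounded length. Both cross-split and cancellativity are needed for this equivalence.

The method also applies to non-cancellative and non-deterministic models. It shows that every non-trivial class of models closed under products has an undecidable logic, and that no well-founded class of separation algebras with arbitrarily long chains has a sound and complete effective calculus.
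\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Separation logic~\cite{Reynolds02} reasons about mutable memory with assertions that can split and extend a heap. Its separating conjunction $*$, unit $\munit$ and magic wand $\mimp$ come from the logic BI of bunched implications~\cite{OP99}, whose version with classical additives is called BBI. The same connectives make sense for permissions, Petri net markings, ghost state and many other kinds of resource. \emph{Abstract} separation logic~\cite{COY07} treats these together. It assumes only a commutative and associative way of combining resources, with an empty resource as unit, subject to some of the following conditions~\cite{COY07,DHA09}:
\begin{description}
\item[\underline{Partial-determinism}] Two resources have at most one combination;
\item[\underline{Cancellativity}] A resource and one of its parts determine the remaining part;
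\item[\underline{Indivisible unit}] The empty resource has no non-empty part;
\item[\underline{Disjointness}] No non-empty resource can be combined with itself;
\item[\underline{Cross-split}] Any two splittings of a resource have a common refinement.
\end{description}
A structure with the first two properties is a \emph{separation algebra}.

H\'ou, Clouston, Gor\'e and Tiu~\cite{HCGT18} give complete labelled sequent calculi for all combinations of these conditions, and for any further conditions in a general format that they call frame axioms. Their calculi yield semi-decision procedures. One cannot ask for more in the standard cases, since the logics of all separation algebras and of the usual heap-like models are undecidable~\cite{KNSS95,BK14,LG13,Knu25}. Even intuitionistic BI has recently been shown undecidable~\cite{GJKR26}. Each of these proofs, however, builds its counter-models in structures of a particular kind, such as heaps over infinitely many locations or a powerset. The framework leaves us free to adopt other axioms or other resources. Which choices give a decidable logic?

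This paper answers that question in terms of one further property:
\begin{description}
\item[\underline{Bounded height}] There is a bound on the length of any sequence of distinct resources in which each is a part of the next.
\end{description}
Bounded height is a severe restriction. It fails as soon as heaps may be arbitrarily large, and already for one cell with fractional permissions. We prove the following.
\begin{itemize}
\item \emph{Every} class of separation algebras of unbounded height has an undecidable logic. No weaker logic that still contains BI is decidable either. Undecidability persists without the magic wand and when variables denote finite sets (Theorems~\ref{thm:cubes} and~\ref{thm:undec}).
\item With an indivisible unit, one propositional variable suffices, even without the wand (Theorem~\ref{thm:one}). In particular BI is undecidable in one variable.
\item A class of separation algebras with cross-split is contained in a class with a decidable logic if and only if it has bounded height (Theorem~\ref{thm:dich}). All the concrete models surveyed in~\cite{HCGT18} have cross-split. The equivalence fails if either cross-split or cancellativity is dropped.
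\item Every non-trivial instance of the framework of~\cite{HCGT18} that extends BBI and has no inequalities among the premises of its axioms is undecidable (Corollary~\ref{cor:horn}). The logic of a well-founded class of separation algebras of unbounded height is not even recursively enumerable (Corollary~\ref{cor:wf}).
\end{itemize}

The difficulty is that an arbitrary separation algebra may satisfy arbitrary equations between resources. It need not have atoms, disjoint parts or any useful infinite substructure, and a class may consist of finite algebras only. We show that a long chain nevertheless yields a finite \emph{cube} of resources whose coordinates do not interfere with each other. We then design formulae that encode accepting computations in any large enough cube, whatever surrounds it, and that are refutable in BI or BBI for rejecting computations. The way these formulae generate a grid is adapted from Knudstorp~\cite{Knu25} and Galatos et al.~\cite{GJKR26}.

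Section~\ref{sec:prelim} fixes the logics and their models. Section~\ref{sec:cubes} finds cubes, Section~\ref{sec:enc} encodes computations in them, and Section~\ref{sec:one} reduces the number of variables to one. Section~\ref{sec:bounded} treats bounded height and proves the dichotomy. Section~\ref{sec:app} gives applications, and Section~\ref{sec:rel} compares our results with earlier ones.

\section{Abstract separation logics}\label{sec:prelim}

\subsection{Formulae and frames}

Formulae are given by the grammar
\[
A ::= p \mid \top \mid \bot \mid A\land A \mid A\lor A \mid A\to A \mid \munit \mid A*A \mid A\mimp A ,
\]
and $\lnot A$ abbreviates $A\to\bot$. We write $[n]$ for $\{1,\dots,n\}$ and $\sd$ for symmetric difference.

\begin{definition}
A \emph{frame} is a triple $(H,\circ,\epsilon)$ where $\circ:H\times H\to\mathcal P(H)$ is commutative, is associative when lifted to sets, and satisfies $h\circ\epsilon=\{h\}$. It is a \emph{partial monoid} if each $h\circ h'$ has at most one element. We then write $h+h'$ for this element. A \emph{separation algebra} is a partial monoid in which $h+h_1=h+h_2$ implies $h_1=h_2$.
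\end{definition}

An equation between sums asserts that both sides are defined. A defined sum may be rearranged freely, and all its subsums are defined. A partial monoid has an \emph{indivisible unit} if $h+h'=\epsilon$ implies $h=\epsilon$. It has \emph{disjointness} if $h+h$ is defined only for $h=\epsilon$. It has \emph{cross-split} if, whenever $h_1+h_2=h_3+h_4$, there are elements $h_{ij}$ with
\[
h_1=h_{13}+h_{14},\quad h_2=h_{23}+h_{24},\quad h_3=h_{13}+h_{23},\quad h_4=h_{14}+h_{24}.
\]

A \emph{model} is a frame with a valuation, which assigns a set of worlds to each variable. The additive connectives are read classically, $\munit$ holds at $\epsilon$ only, and
\begin{align*}
h\Vdash A*B &\quad\text{iff}\quad h\in h_1\circ h_2\text{ for some }h_1\Vdash A\text{ and }h_2\Vdash B,\\
h\Vdash A\mimp B &\quad\text{iff}\quad h_2\Vdash B\text{ whenever }h_1\Vdash A\text{ and }h_2\in h\circ h_1 .
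\end{align*}
For a class $\K$ of frames, $\Log(\K)$ is the set of formulae true at all worlds of all models on frames in $\K$. If only valuations assigning finite sets are allowed, we get the set $\Logf(\K)$. The logic $\BBI$ is the logic of all frames~\cite{GL06}. Thus
\[
\BI\subseteq\BBI\subseteq\Log(\K)\subseteq\Logf(\K).
\]

We use two facts about $\BI$. It is closed under substitution, and it is complete for upwards and downwards closed monoidal frames~\cite{DP19}. We need only the following consequence of completeness. A \emph{weak model} is a set $H$ with a commutative and associative operation $\circ:H\times H\to\mathcal P(H)$ and a forcing relation such that:
\begin{itemize}
\item $\top,\bot,\land,\lor$ and $\mimp$ obey the clauses above;
\item if $h\Vdash A\to B$ and $h\Vdash A$, then $h\Vdash B$.
\end{itemize}
If $\lnot A\notin\BI$, then $A$ is forced at some world of some weak model. Note that no world of a weak model forces both $B$ and $\lnot B$.

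\subsection{Height}

\begin{definition}
A world $h$ is a \emph{part} of $h'$, written $h\preceq h'$, if $h'\in h\circ d$ for some $d$. The \emph{height} of a frame is the supremum of the numbers $n$ for which there are pairwise distinct worlds $h_0\preceq\dots\preceq h_n$. A class has \emph{bounded height} if the heights of its members have a common finite bound.
\end{definition}

\begin{example}
Heaps over $k$ locations have height $k$, and heaps over infinitely many locations have infinite height. So do $([0,1],+)$, which describes fractional permissions on one cell, and $(\N,+)$, which describes one place of a Petri net. An abelian group with $k$ elements has height $k-1$.
\end{example}

\begin{definition}
A class $\K$ of frames is \emph{inherently undecidable} if there is no decidable set $S$ with $\BI\subseteq S\subseteq\Logf(\K)$.
\end{definition}

Such a class has an undecidable logic, as does every larger class. We apply this terminology to single frames as well.

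\section{Cubes in resource models}\label{sec:cubes}

\begin{definition}
An \emph{$n$-cube} in a frame is a family of worlds $(c_I)_{I\subseteq[n]}$ such that, for all $I,J,K\subseteq[n]$:
\begin{description}
\item[(C1)] if $I\cap K=\emptyset$ then $c_I\circ c_K=\{c_{I\cup K}\}$;
\item[(C2)] if $c_J\in c_I\circ c_K$ then $I\sd J\subseteq K$.
\end{description}
A class \emph{has all cubes} if for every $n$ some member has an $n$-cube.
\end{definition}

Taking $K=\emptyset$ shows that the $c_I$ are pairwise distinct. Condition (C2) says that adding $c_K$ can change only the coordinates in $K$. We leave open what happens when $I$ and $K$ overlap. The combination may be undefined, as for heaps. It may lie outside the cube, or be $c_{I\cup K}$, or be $c_{I\sd K}$.

\begin{lemma}\label{lem:prod}
A product of $n$ frames, each with at least two worlds, has an $n$-cube.
\end{lemma}
\begin{proof}
Pick $a_i\neq\epsilon$ in the $i$th frame. Let the $i$th coordinate of $c_I$ be $a_i$ if $i\in I$, and $\epsilon$ otherwise. Both conditions follow from $h\circ\epsilon=\{h\}$.
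\end{proof}

In general there are no coordinates to start from, and we have to create them.

\begin{definition}
Let $s\geq1$. A sequence $b_1,\dots,b_n$ in a partial monoid is \emph{$s$-independent} if $b_1+\dots+b_n$ is defined and, for coefficients $\lambda_i,\mu_i\in\{0,\dots,s\}$, the equation $\sum_i\lambda_ib_i=\sum_i\mu_ib_i$ implies $\lambda_i=\mu_i$ for all $i$. We write $b_I$ for $\sum_{i\in I}b_i$.
\end{definition}

\begin{lemma}\label{lem:greedy}
Let $s,n\geq1$ and $\ell=s(s+1)^{2n}$. Let $H$ be a separation algebra of height at least $n\ell$. If $s=1$ or $H$ has an indivisible unit, then $H$ has an $s$-independent sequence of length $n$.
\end{lemma}
\begin{proof}
Take distinct $h_0,\dots,h_{n\ell}$ with $h_t=h_{t-1}+d_t$. For $r\in[n]$ and $t\in[\ell]$ put
\[
z_{r,t}=d_{(r-1)\ell+1}+\dots+d_{(r-1)\ell+t}.
\]
Since $h_{(r-1)\ell}+z_{r,t}=h_{(r-1)\ell+t}$, the \emph{candidates} $z_{r,1}\preceq\dots\preceq z_{r,\ell}$ are pairwise distinct. We choose $b_r$ among them. Whatever the choices, $b_1+\dots+b_n$ is a subsum of $\sum_t d_t$ and is therefore defined.

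Suppose that $b_1,\dots,b_{r-1}$ are chosen and $s$-independent. Consider the equations
\[
u+\kappa z=u'
\]
in the unknown $z$, where $1\leq\kappa\leq s$ and $u,u'$ are combinations of $b_1,\dots,b_{r-1}$ with coefficients at most $s$. There are at most $s(s+1)^{2(r-1)}<\ell$ such equations. Each is solved by at most one candidate. Indeed, if $z$ and $z+d$ are both solutions, then $u'+\kappa d=u'$, so $\kappa d=\epsilon$ by cancellativity. Then $d=\epsilon$, because $\kappa=1$ or the unit is indivisible.

Let $b_r$ be a candidate that solves none of the equations. Suppose $u+\lambda b_r=u'+\mu b_r$ with $s\geq\lambda\geq\mu$. Cancelling gives $u+(\lambda-\mu)b_r=u'$, so $\lambda=\mu$ and $u=u'$. The remaining coefficients agree by the induction hypothesis.
\end{proof}

The subsums of a $2$-independent sequence already form a cube, since $b_I+b_K=b_J$ then forces $J$ to be the disjoint union of $I$ and $K$. But $2$-independent sequences need not exist, as the groups $\Z_2^k$ show. The next lemma removes this obstacle, and does not use cancellativity.

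\begin{lemma}\label{lem:random}
A partial monoid with a $1$-independent sequence of length $8^n+n$ has an $n$-cube.
\end{lemma}
\begin{proof}
Choose distinct terms $b_1,\dots,b_n$ of the sequence uniformly at random, and put $c_I=b_I$. Then (C1) holds. Fix $I,J,K$ and an index $r\in(I\sd J)\setminus K$, and condition on all $b_i$ with $i\neq r$. There are $8^n+1$ equally likely values for $b_r$. We claim that at most one of them gives $c_I+c_K=c_J$.

If $r\in J\setminus I$, the left side does not depend on $b_r$. The right side is an injective function of $b_r$, by independence.

If $r\in I\setminus J$, the equation reads $u+b_r=c_J$, where $u=c_{I\setminus\{r\}}+c_K$ and $c_J$ do not depend on $b_r$. Suppose that the values $a$ and $a'$ both solve it. The sums $c_J+a'$ and $c_J+a$ are subsums of the given sequence, so they are defined, and
\[
c_J+a'=(u+a)+a'=(u+a')+a=c_J+a .
\]
Independence gives $a=a'$.

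Each of the at most $8^n$ triples $(I,J,K)$ thus violates (C2) with probability less than $8^{-n}$. Some choice violates none.
\end{proof}

\begin{theorem}[Cubes from height]\label{thm:cubes}
A class of separation algebras has all cubes if and only if it has unbounded height.
\end{theorem}
\begin{proof}
An $n$-cube contains the chain $c_\emptyset\preceq c_{[1]}\preceq\dots\preceq c_{[n]}$. For the converse, apply Lemma~\ref{lem:greedy} with $s=1$ and then Lemma~\ref{lem:random}.
\end{proof}

\section{Encoding computations in cubes}\label{sec:enc}

\subsection{Machines and tilings}

A \emph{machine} is a deterministic Turing machine started at cell $0$ of a blank two-way infinite tape. It has an accepting and a rejecting state, both different from the initial state. It enters these only at cell $0$, after which its configuration does not change. We use two standard facts: no decidable set contains all rejecting machines and no accepting machine, and the set of non-accepting machines is $\Pi^0_1$-complete.

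Fix a machine $M$. A \emph{cell symbol} is a tape symbol, together with a state if the head is present. The next content of a cell is a function $\delta(\alpha,\beta,\gamma)$ of the contents of its left neighbour, itself and its right neighbour. Let $\Sigma$ consist of the cell symbols and the pairs $\langle\alpha,\beta\rangle$ of cell symbols, and let $\#\notin\Sigma$. Define $f:(\Sigma\cup\{\#\})^2\to\Sigma$ as follows. The value $f(\#,\#)$ is the initial content of cell $0$, and
\[
f(\alpha,\beta)=\langle\alpha,\beta\rangle,\qquad
f(\langle\alpha,\beta\rangle,\langle\beta',\gamma\rangle)=\delta(\alpha,\beta,\gamma).
\]
Here a single argument $\#$ is read as a blank if the other argument is a cell symbol, and as a pair of blanks if it is a pair. The remaining values are arbitrary. For $i,j\in\N$ put
\[
a(i,j)=f\bigl(a(i-1,j),\,a(i,j-1)\bigr),\qquad\text{where } a(-1,j)=a(i,-1)=\#.
\]
Induction on $i+j$ shows the following. If $i+j=2m$, then $a(i,j)$ is the content of cell $(i-j)/2$ after $m$ steps. If $i+j=2m+1$, it is the pair of the contents of cells $(i-j\mp1)/2$ after $m$ steps. In particular $a(m,m)$ is the content of cell $0$ after $m$ steps.

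A \emph{tile} is a triple $t=(l,b,e)$ with $l,b\in\Sigma\cup\{\#\}$ and a \emph{tag} $e\in\Z_3^2$, such that $f(l,b)$ is not a cell symbol with the rejecting state. It is \emph{accepting} if $f(l,b)$ is a cell symbol with the accepting state. Let $e_x=(1,0)$ and $e_y=(0,1)$. A tile $t'=(l',b',e')$ \emph{matches} $t$
\begin{itemize}
\item in direction $x$ if $e'=e+e_x$, $l'=f(l,b)$, and $b=\#$ implies $b'=\#$;
\item in direction $y$ if $e'=e+e_y$, $b'=f(l,b)$, and $l=\#$ implies $l'=\#$.
\end{itemize}
A \emph{tiling} of $\{0,\dots,n\}^2$ or of $\N^2$ has $t_0=(\#,\#,(0,0))$ at the origin. Its tiles at $(i+1,j)$ and $(i,j+1)$ must match the tile at $(i,j)$ in directions $x$ and $y$ respectively.

\begin{lemma}\label{lem:tiles}
$M$ accepts if and only if some square $\{0,\dots,n\}^2$ has a tiling with an accepting tile at $(n,n)$. If $\N^2$ has a tiling, then $M$ does not reject.
\end{lemma}
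\begin{proof}
In any tiling, $b=\#$ along the bottom row and $l=\#$ along the left column. By induction the tile at $(i,j)$ is
\[
\tau(i,j)=\bigl(a(i-1,j),\ a(i,j-1),\ (i,j)\bmod 3\bigr).
\]
This proves the ``if'' part and the last claim. If $M$ accepts after $n$ steps, then every $\tau(i,j)$ is a tile. Neighbouring tiles match because $\#$ is not a value of $f$, and $\tau(n,n)$ is accepting.
\end{proof}

\subsection{The formulae}

We use variables $x$, $y$, $d_k$ for $k\in\Z_3$, and a variable $t$ for each tile $t$. Let $g_e$ be the disjunction of the tiles with tag $e$, and $\mathit{acc}$ the disjunction of the accepting tiles. For $z\in\{x,y,\top\}$ we define a modality $[z]$ and a relation $\step z$ in two ways:
\begin{description}
\item[upward:] $[z]A$ is $z\mimp A$, and $h\step z h'$ iff $h'\in h\circ a$ for some $a\Vdash z$;
\item[downward:] $[z]A$ is $\lnot(z*\lnot A)$, and $h\step z h'$ iff $h\in h'\circ a$ for some $a\Vdash z$.
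\end{description}
The upward reading is used in weak models and in models, and the downward reading in models only. In either case, $h\Vdash[z]A$ iff all $\step z$-successors of $h$ force $A$. Associativity and commutativity give two more properties. First, $\step\top$ is transitive and contains $\step x$ and $\step y$. Second, $\step x$ and $\step y$ \emph{commute}: there is a path $h\step x v\step y h'$ iff there is a path $h\step y v'\step x h'$.

Let $\Theta$ be the conjunction of all the following formulae, where $\{z,z'\}=\{x,y\}$:
\begin{description}
\item[(A1)] $t\to\lnot t'$, for distinct tiles $t,t'$;
\item[(A2)] $t\to[z]\lnot t'$, if the tag of $t'$ is the tag of $t$ plus $e_z$ but $t'$ does not match $t$ in direction $z$;
\item[(A3)] $g_e\to[z]\bigl(g_{e+e_z}\lor[z']\lnot g_{e+(1,1)}\bigr)$;
\item[(A4)] $d_k\lor\lnot d_k$;
\item[(A5)] $d_k\to\bigl(g_{(k,k)}\land(\mathit{acc}\lor\lnot[x][y]\lnot d_{k+1})\bigr)$.
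\end{description}
We write $\Phi^\uparrow_M$ and $\Phi^\downarrow_M$ for the two readings of
\[
d_0\land t_0\land\Theta\land[\top]\Theta .
\]
Both are computable from $M$. The first contains no $*$, the second contains no $\mimp$, and neither contains $\munit$. Subscripts of $g$ and $d$ are always read modulo $3$.

\begin{lemma}\label{lem:extract}
Suppose that a world forces $\Phi^\uparrow_M$ in a weak model, or $\Phi^\downarrow_M$ in a model. Then $M$ does not reject. If $M$ does not accept, there is an infinite sequence $w_0\step\top w_1\step\top\cdots$ with $w_i\neq w_{i+1}$ for all $i$.
\end{lemma}
\begin{proof}
Call the given world $w_{0,0}$. Every world reachable from it by $\step x$ and $\step y$ forces $\Theta$.

We first build a staircase. Suppose $w_{i,i}\Vdash d_i$. By (A5), $w_{i,i}\Vdash g_{(i,i)}$. If $w_{i,i}\Vdash\mathit{acc}$, we stop and put $n=i$. Otherwise $w_{i,i}$ does not force $[x][y]\lnot d_{i+1}$. So there is a path
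\[
w_{i,i}\step x w_{i+1,i}\step y w_{i+1,i+1}
\]
whose last world does not force $\lnot d_{i+1}$. That world forces $d_{i+1}$ by (A4). If we never stop, put $n=\infty$.

Next we complete the staircase to a grid in which $w_{i,j}\step x w_{i+1,j}$, $w_{i,j}\step y w_{i,j+1}$ and $w_{i,j}\Vdash g_{(i,j)}$. Name each unit square by its lower left corner $(i,j)$, where $i,j<n$, and treat the squares in order of increasing $|i-j|$.
\begin{itemize}
\item If $i\leq j$, we have the path $w_{i,j}\step x w_{i+1,j}\step y w_{i+1,j+1}$. It comes from the staircase if $i=j$, and otherwise from the squares $(i,j-1)$ and $(i+1,j)$. Commutation supplies $w_{i,j+1}$.
\item If $i>j$, we have the path $w_{i,j}\step y w_{i,j+1}\step x w_{i+1,j+1}$ from the squares $(i-1,j)$ and $(i,j+1)$. Commutation supplies $w_{i+1,j}$.
\end{itemize}
In both cases we already know that $w_{i,j}\Vdash g_{(i,j)}$ and $w_{i+1,j+1}\Vdash g_{(i+1,j+1)}$. Hence $w_{i+1,j}$ does not force $[y]\lnot g_{(i+1,j+1)}$, and (A3) gives $w_{i+1,j}\Vdash g_{(i+1,j)}$. Symmetrically, $w_{i,j+1}\Vdash g_{(i,j+1)}$.

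By (A1) each $w_{i,j}$ forces exactly one tile, and its tag is $(i,j)\bmod3$. By (A2) these tiles form a tiling. We now apply Lemma~\ref{lem:tiles}. If $n$ is finite, then $M$ accepts. If $n=\infty$, then $M$ does not reject, and we take $w_i=w_{i,i}$. Consecutive terms differ because their tiles have different tags.
\end{proof}

\subsection{Counter-model construction}

\begin{lemma}\label{lem:model}
Suppose that $M$ accepts, and let $\Phi$ be $\Phi^\uparrow_M$ or $\Phi^\downarrow_M$. There are a number $N$ and, for each variable $q$ of $\Phi$, a family $\V_q$ of non-empty subsets of $[N]$ with the following property. For every $N$-cube $(c_I)$ in any frame, $\Phi$ is true at some world under the valuation $q\mapsto\{c_I\mid I\in\V_q\}$.
\end{lemma}
\begin{proof}
Take a tiling $\tau$ of $\{0,\dots,n\}^2$ with $\tau(n,n)$ accepting. Let $N=2n+1$, and name the elements of $[N]$ as $o,\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n$. Put $w_{i,j}=c_{I(i,j)}$, where
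\[
I(i,j)=\begin{cases}
\{o,\xi_1,\dots,\xi_i,\eta_1,\dots,\eta_j\}&\text{in the upward reading,}\\
\{o,\xi_{i+1},\dots,\xi_n,\eta_{j+1},\dots,\eta_n\}&\text{in the downward reading.}
\end{cases}
\]
Make $x$ true exactly at the worlds $c_{\{\xi_k\}}$, and $y$ exactly at the worlds $c_{\{\eta_k\}}$. Make $t$ true exactly at those $w_{i,j}$ with $\tau(i,j)=t$, and $d_k$ exactly at those $w_{i,i}$ with $i\equiv k\pmod 3$. Then $w_{0,0}\Vdash d_0\land t_0$, so it suffices to check $\Theta$ at every world of the frame.

Formulae (A1) and (A4) are clear. The antecedents of the others hold only at the worlds $w_{i,j}$. By (C1) we have $w_{i,j}\step x w_{i+1,j}$ for $i<n$ and $w_{i,j}\step y w_{i,j+1}$ for $j<n$, which gives (A5). By symmetry we need only check (A2) and (A3) for $z=x$.

For (A2), let $w_{i,j}\step x w_{i',j'}$ with $i'\equiv i+1\pmod3$. By (C2), $I(i,j)\sd I(i',j')\subseteq\{\xi_k\}$ for some $k$. Hence $j'=j$ and $|i'-i|\leq1$, so $i'=i+1$. The two tiles therefore match.

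For (A3), let $w_{i,j}\step x v\step y w_{i',j'}$ with $(i',j')\equiv(i+1,j+1)\pmod 3$, where the two steps use $c_{\{\xi_k\}}$ and $c_{\{\eta_l\}}$. By (C1), these two worlds combine to $c_{\{\xi_k,\eta_l\}}$ and to nothing else. Associativity and (C2) then give
\[
I(i,j)\sd I(i',j')\subseteq\{\xi_k,\eta_l\}.
\]
It follows that $i'=i+1=k$ and $j'=j+1=l$. In the upward reading $v\in w_{i,j}\circ c_{\{\xi_{i+1}\}}$, and in the downward reading $v\in w_{i+1,j+1}\circ c_{\{\eta_{j+1}\}}$. In both cases (C1) gives $v=w_{i+1,j}$, so $v\Vdash g_{(i+1,j)}$ as required.
\end{proof}

\begin{theorem}[Undecidability]\label{thm:undec}
Let $\K$ be a class of frames with all cubes, for instance a class of separation algebras of unbounded height. Then no decidable subset of $\Logf(\K)$ contains
\begin{enumerate}
\item all $*$-free theorems of $\BI$; or
\item all $\mimp$-free theorems of $\BBI$.
\end{enumerate}
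In particular, $\K$ is inherently undecidable.
\end{theorem}
\begin{proof}
If $M$ rejects, Lemma~\ref{lem:extract} gives $\lnot\Phi^\uparrow_M\in\BI$ and $\lnot\Phi^\downarrow_M\in\BBI$. If $M$ accepts, Lemma~\ref{lem:model} shows that neither formula is in $\Logf(\K)$. A decidable set as in (1) or (2) would therefore separate the rejecting machines from the accepting ones.
\end{proof}

\section{From many variables to one}\label{sec:one}

We now code $m$ sets of resources by a single set. A resource will belong to the $r$th set when it can be broken into exactly $m+r$ indecomposable pieces. Write $A^k$ for the separating conjunction of $k$ copies of $A$, and define, for $r\in[m]$,
\[
\pi\;=\;p\land\bigwedge_{k=2}^{2m}\lnot(p^k),\qquad\qquad \sigma_r\;=\;p\land\pi^{m+r}.
\]

\begin{lemma}\label{lem:code}
Let $\V_1,\dots,\V_m$ be families of non-empty subsets of $[N]$, and let $H$ be a partial monoid with a $2m$-independent sequence of length $N(1+2m^22^N)$. Then $H$ has an $N$-cube $(c_I)$ and a finite subset $P$ such that, when $p$ denotes $P$, each $\sigma_r$ denotes $\{c_I\mid I\in\V_r\}$.
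\end{lemma}
\begin{proof}
Divide the indices of the sequence $(b_i)$ into blocks $B_1,\dots,B_N$ of equal size, and call one index in each block its \emph{root}. Put $B_I=\bigcup_{i\in I}B_i$ and $c_I=b_{B_I}$. This is a cube, by $2$-independence.

For each pair $(I,r)$ with $I\in\V_r$, choose a block contained in $B_I$ and a set $Z_{I,r}$ of $m+r-1$ non-root indices in that block. The blocks are large enough for these sets to be chosen pairwise disjoint. For each such pair we call $B_I$ a \emph{whole}, $B_I\setminus Z_{I,r}$ a \emph{remainder}, and the singleton subsets of $Z_{I,r}$ \emph{markers}. Let $\mathcal F$ be the family of all these sets, and $P=\{b_X\mid X\in\mathcal F\}$. For $k\leq2m$, independence says that $b_X=b_{X_1}+\dots+b_{X_k}$ iff $X$ is the disjoint union of $X_1,\dots,X_k$. We may therefore calculate with sets of indices. Note that a whole or remainder that meets a block contains its root.

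We claim that $\pi$ holds exactly at the remainders and markers. A whole $B_I$ with $I\in\V_r$ is the disjoint union of a remainder and $m+r-1$ markers, so it fails $\pi$. A marker cannot be decomposed. Suppose that $B_I\setminus Z_{I,r}$ is a disjoint union of members of $\mathcal F$. One of them contains the root of the block that includes $Z_{I,r}$. Every member of $\mathcal F$ containing that root includes $Z_{I,r}$, except $B_I\setminus Z_{I,r}$ itself. So the decomposition is trivial, which proves the claim.

It follows that $\sigma_r$ holds at $c_I$ for $I\in\V_r$. Conversely, let $X\in\mathcal F$ be a disjoint union of $m+r$ remainders and markers. By the claim, $X$ is a whole $B_I$. It contains a root, so some remainder is used. Let $B_{I'}\setminus Z_{I',r'}$ be any remainder that is used. Then $I'\subseteq I$, and so $Z_{I',r'}\subseteq X$. This set must be covered by markers, since two remainders that meet the same block share its root. Each remainder used thus accounts, with its markers, for $m+r'>m$ pieces, and different remainders account for different pieces. There are at most $2m$ pieces, so exactly one remainder is used. Comparing roots gives $I'=I$, and counting pieces gives $r'=r$. Hence $I\in\V_r$.
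\end{proof}

\begin{theorem}[One variable]\label{thm:one}
Let $\K$ be a class of separation algebras with indivisible unit and of unbounded height. Then no decidable subset of $\Logf(\K)$ contains
\begin{enumerate}
\item all theorems of $\BI$ in the single variable $p$; or
\item all $\mimp$-free theorems of $\BBI$ in the single variable $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Substitute $\sigma_1,\dots,\sigma_m$ for the $m$ variables of $\lnot\Phi^\uparrow_M$ and of $\lnot\Phi^\downarrow_M$. If $M$ rejects, the results are in $\BI$ and $\BBI$ respectively, by closure under substitution. If $M$ accepts, take the families given by Lemma~\ref{lem:model}. Lemma~\ref{lem:greedy} with $s=2m$ and Lemma~\ref{lem:code} then give a counter-model in $\K$ in which $p$ denotes a finite set. Conclude as in Theorem~\ref{thm:undec}.
\end{proof}

One variable is the least possible number. Over heaps with infinitely many locations, the truth of a variable-free formula depends only on the number of cells, and can be decided in Presburger arithmetic.

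\section{Bounded height}\label{sec:bounded}

\subsection{Separation algebras with cross-split}

Let $U$ be a finite abelian group. Let $D$ be a non-empty family of finite multisets that is closed under sub-multisets and whose largest members have size $m$. We give $U\times D$ componentwise addition, defined when the sum of the multisets lies in $D$.

\begin{lemma}\label{lem:structure}
Each $U\times D$ is a separation algebra with cross-split, of height $|U|(m+1)-1$. Every separation algebra with cross-split and finite height is isomorphic to one of this form.
\end{lemma}
\begin{proof}
The axioms of a separation algebra are immediate. For cross-split, take $h_{13}=h_1$ in the group component and $h_{13}=\min(h_1,h_3)$ in the multiset component, and obtain the other three elements by subtraction. A chain passes through at most $m+1$ multisets, and through each at most $|U|$ times. This bound is attained.

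Now let $H$ have cross-split and finite height, and let $U$ be the set of parts of $\epsilon$. If $u+u'=\epsilon$ then $h=(h+u)+u'$, so $h+u$ is defined for every $h$. Thus $U$ is a group acting on $H$. It is finite, because its elements are parts of one another. Call $a\notin U$ an \emph{atom} if $a=b+c$ implies $b\in U$ or $c\in U$. Choose a set $\mathit{At}$ containing one atom from each $U$-orbit of atoms.

If $h=b_1+\dots+b_r$ with all $b_i\notin U$, then the partial sums are distinct by cancellativity, so $r$ is at most the height. When $r$ is maximal, each $b_i$ is an atom. Hence every $h$ is a sum $u+\sum\mu$, with $u\in U$ and $\mu$ a multiset over $\mathit{At}$.

This representation is unique. Suppose that an atom $a$ is a part of $b+c$. Cross-split gives $a=a_1+a_2$ with $a_1\preceq b$ and $a_2\preceq c$. One of $a_1,a_2$ is in $U$, so $a\preceq b$ or $a\preceq c$. It follows that an element $a$ of $\mathit{At}$ that is a part of $u+\sum\mu$ is a part of a member of $\mu$, and hence equal to that member. Cancelling $a$ and using induction gives uniqueness. So $H\cong U\times D$, where $D$ consists of the multisets whose sum is defined.
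\end{proof}

We use the guarded fragment of first-order logic~\cite{ANB98}. In it, every block of quantifiers is relativised to an atom containing all the free variables of its scope. Gr\"adel~\cite{Gra99} proved that satisfiability of guarded sentences with equality is decidable, and is in EXPTIME for relation symbols of bounded arity.

\begin{theorem}[Decidability]\label{thm:dec}
For each $k$, the logic of all separation algebras with cross-split and height at most $k$ is in EXPTIME. The same holds if indivisible unit or disjointness is added.
\end{theorem}
\begin{proof}
There are finitely many pairs $(U,m)$ with $|U|(m+1)\leq k+1$. By Lemma~\ref{lem:structure}, it suffices to decide for each of them whether a formula $A$ is satisfiable in some $U\times D$ whose multisets have size at most $m$.

We represent multisets by tuples. For each $r\leq m$ take $r$-ary relation symbols $D_r$ and $P^u_B$, for $u\in U$ and $B$ a subformula of $A$; the arity of $P^u_B$ is left implicit. Let $\varphi$ be the conjunction of $D_0$ and of the sentences $\forall\bar z\,(D_r(\bar z)\to\psi)$, where $\psi$ ranges over:
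\begin{itemize}
\item $D_r(\bar z')$ and $P^u_q(\bar z)\leftrightarrow P^u_q(\bar z')$, for $\bar z'$ a permutation of $\bar z$ and $q$ a variable;
\item $D_{r-1}(z_1,\dots,z_{r-1})$, if $r\geq1$;
\item $P^u_B(\bar z)\leftrightarrow\chi^u_B(\bar z)$, for $B$ not a variable.
\end{itemize}
For additive connectives, $\chi^u_B$ is the corresponding Boolean combination. The formula $\chi^u_{\munit}$ is true if $r=0$ and $u=0$, and false otherwise. Writing $\bar z_I$ for a subtuple and $\bar y$ for a tuple of length $s$, the remaining cases are
\begin{align*}
\chi^u_{B*C}(\bar z)&=\bigvee_{v\in U}\ \bigvee_{I\subseteq[r]}\bigl(P^v_B(\bar z_I)\land P^{u-v}_C(\bar z_{[r]\setminus I})\bigr),\\
\chi^u_{B\mimp C}(\bar z)&=\bigwedge_{v\in U}\ \bigwedge_{s\leq m-r}\forall\bar y\,\Bigl(D_{r+s}(\bar z,\bar y)\to\bigl(P^v_B(\bar y)\to P^{u+v}_C(\bar z,\bar y)\bigr)\Bigr).
\end{align*}
A model of $\varphi$ determines a family $D$ and a valuation on $U\times D$. By induction on $B$, for tuples in $D_r$ the atom $P^u_B(\bar z)$ holds iff $(u,\mu)\Vdash B$, where $\mu$ is the multiset of entries of $\bar z$. Conversely, every model on such an algebra $U\times D$ gives a model of $\varphi$. So $A$ is satisfiable iff
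\[
\varphi\land\bigvee_{u,r}\exists\bar z\,\bigl(D_r(\bar z)\land P^u_A(\bar z)\bigr)
\]
is satisfiable. This sentence is guarded, has arity at most $k$, and has polynomial size for fixed $k$. Nullary symbols can be removed by trying all their truth values.

Indivisible unit means that $U$ is trivial. Disjointness means in addition that no multiset has a repeated element, which is expressed by $\forall z_1z_2\,(D_2(z_1,z_2)\to z_1\neq z_2)$.
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:dich}
For a class $\K$ of separation algebras with cross-split, the following are equivalent:
\begin{enumerate}
\item $\K$ has bounded height;
\item $\K$ is contained in a class of separation algebras whose logic is decidable;
\item some decidable set $S$ satisfies $\BI\subseteq S\subseteq\Logf(\K)$.
\end{enumerate}
The implications from (2) to (3) and from (3) to (1) do not need cross-split.
\end{theorem}
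\begin{proof}
Theorem~\ref{thm:dec} shows that (1) implies (2). The logic in (2) serves as $S$ in (3). Theorem~\ref{thm:undec} shows that (3) implies (1).
\end{proof}

The larger class in (2) cannot be avoided, since a class can encode an undecidable set through the choice of its members. For example, a graph gives an algebra of height $2$, with $U$ trivial and $D$ consisting of $\emptyset$, the vertices and the edges. For $n\geq3$, a formula can say that some vertices have colours in $\Z_n$, and that each vertex of colour $i$ has neighbours of colours $i-1$ and $i+1$. This formula is satisfiable over a cycle iff $n$ divides its length. The cycles whose lengths lie in an undecidable set of odd primes therefore have an undecidable logic.

\subsection{Separation algebras without cross-split}

H\'ou et al.~\cite{HCGT18} remark that they know no theorem whose proof requires cross-split. At bounded height, cross-split turns out to make the difference between decidability and undecidability.

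Our example is a pasting of Boolean algebras in the style of Greechie~\cite{Gre71}. The algebra $O$ consists of $\epsilon$, an element $1$, atoms $a_0,a_1,\dots$ and $b_1,b_2,\dots$, and an element $\bar e$ for each atom $e$. The \emph{blocks} are the sets $\{a_{i-1},b_i,a_i\}$. Apart from sums with $\epsilon$, the only defined sums are $e+\bar e=\bar e+e=1$, and $e+e'=\overline{e''}$ when $\{e,e',e''\}$ is a block. Under either bracketing, a sum of three elements other than $\epsilon$ is defined iff they form a block, and it then equals $1$. So $O$ is associative. It is cancellative because two atoms lie in at most one block. Thus $O\times O$ is a separation algebra with disjointness, of height $6$.

\begin{theorem}\label{thm:six}
Every class of separation algebras containing $O\times O$ has an undecidable logic.
\end{theorem}
\begin{proof}
Given a finite set $T$ and relations $T_h,T_v\subseteq T^2$, it is undecidable whether $\N^2$ can be labelled by $T$ with horizontal neighbours in $T_h$ and vertical neighbours in $T_v$~\cite{Ber66}. Take variables $P,\bar P,Q,\bar Q,X,Y$, primed copies of them, and a variable for each $t\in T$. Let $\Xi$ be the conjunction of
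\[
\bar P\to X*Q,\qquad P*X\to\bar Q,\qquad \bar Q\to Y*P,\qquad Q*Y\to\bar P,
\]
their primed copies, $P*P'\to\bigvee_{t\in T}t$, and
\[
\lnot\bigl((s*X)\land(t*Y)\bigr)\ \text{ for }(s,t)\notin T_h,\qquad
\lnot\bigl((s*X')\land(t*Y')\bigr)\ \text{ for }(s,t)\notin T_v.
\]
Put $\Psi=(P*\bar P*P'*\bar P')\land\lnot(\top*\lnot\Xi)$.

Suppose that $\Psi$ holds at a world of a separation algebra. That world is a sum $u+u'$ with $u\Vdash P*\bar P$ and $u'\Vdash P'*\bar P'$, and $\Xi$ holds at all its parts. Assume $u=p_i+\bar p_i$ with $p_i\Vdash P$ and $\bar p_i\Vdash\bar P$. Then $\bar p_i=x_i+q$ with $x_i\Vdash X$ and $q\Vdash Q$. Hence $p_i+x_i\Vdash\bar Q$, and so $p_i+x_i=p_{i+1}+y_i$ with $p_{i+1}\Vdash P$ and $y_i\Vdash Y$. The element $\bar p_{i+1}=q+y_i$ forces $\bar P$, and $u=p_{i+1}+\bar p_{i+1}$, so the construction continues. We treat $u'$ in the same way. The worlds $w_{i,j}=p_i+p'_j$ are parts of $u+u'$, and so are
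\[
w_{i,j}+x_i=w_{i+1,j}+y_i\qquad\text{and}\qquad w_{i,j}+x'_j=w_{i,j+1}+y'_j .
\]
Choosing a $t\in T$ true at each $w_{i,j}$ gives a correct labelling.

Conversely, suppose that a correct labelling exists. Let $P,\bar P,Q,\bar Q,X,Y$ hold at the worlds $(h,\epsilon)$ where $h$ has the form
\[
a_{2i},\quad \bar a_{2i},\quad a_{2i+1},\quad \bar a_{2i+1},\quad b_{2i+1},\quad b_{2i+2}
\]
respectively. Interpret the primed variables likewise in the second coordinate. Let $t$ hold at $(a_{2i},a_{2j})$ when $(i,j)$ has label $t$. The implications in $\Xi$ can be read off from the blocks. The formula $s*X$ holds exactly at the worlds $(\bar a_{2i+1},a_{2j})$ where $(i,j)$ has label $s$. The formula $t*Y$ holds exactly at those where $(i+1,j)$ has label $t$. So the horizontal conditions hold, and the vertical ones are symmetric. Thus $\Psi$ is true at $(1,1)$.

Hence $\lnot\Psi$ is valid in the class iff no correct labelling exists.
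\end{proof}

\subsection{Partial monoids without cancellativity}

The other half of the dichotomy needs cancellativity. The monoid $(\N,\max)$, a single monotonic counter, has infinite height. It has cross-split, with $h_{ij}=\min(h_i,h_j)$. Validity in it can be expressed in the monadic second-order theory of $(\N,<)$, and is therefore decidable~\cite{Buc62}. Theorem~\ref{thm:undec} still applies to every non-cancellative model that has all cubes, and the next section gives examples.

\section{Applications}\label{sec:app}

We first consider individual models. A common construction starts with a non-empty partial commutative semigroup $V$ of permissions or ghost values. It forms the finite partial maps from locations to $V$, which are combined pointwise where their domains overlap~\cite{COY07,HCGT18}.

\begin{corollary}\label{cor:single}
\begin{enumerate}
\item With infinitely many locations, this partial monoid is inherently undecidable for every $V$.
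\item A finitely generated partial monoid has a decidable logic iff it is finite.
\item A separation algebra with total addition has a decidable logic iff it is finite.
\end{enumerate}
\end{corollary}
\begin{proof}
A finite frame has a decidable logic, so by Theorem~\ref{thm:undec} it suffices to find cubes in the other cases. In (1), singleton maps at distinct locations are $1$-independent. In (2), if the monoid is infinite then some generator $g$ has infinitely many distinct multiples. All its multiples are then defined and distinct, so $g,2g,\dots,2^ng$ is $1$-independent for each $n$. Lemma~\ref{lem:random} applies in both cases. In (3), the map $d\mapsto h+d$ is total and injective. In an infinite algebra every finite chain can therefore be extended, and Theorem~\ref{thm:cubes} applies.
\end{proof}

Next we consider abstract theories. A \emph{frame axiom}~\cite{HCGT18} has the form $\forall\bar x\,(\varphi\Rightarrow\exists\bar y\,\psi)$. Here $\varphi$ and $\psi$ are conjunctions of equalities, inequalities and atoms $h\in h_1\circ h_2$. Call it \emph{plain} if $\varphi$ contains no inequality. The five conditions listed at the start of Section~\ref{sec:intro} are all plain. \emph{Splittability}, which says that each non-empty resource splits into two non-empty ones, is not.

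\begin{corollary}\label{cor:horn}
A class of frames that is closed under finite products and contains a frame with at least two worlds is inherently undecidable. In particular, let $\K$ be the class of frames satisfying some set of plain frame axioms, and possibly also splittability. Then either every member of $\K$ has just one world, or $\K$ is inherently undecidable.
\end{corollary}
\begin{proof}
Use Lemma~\ref{lem:prod} and Theorem~\ref{thm:undec}. Plain axioms are preserved by products, since witnesses can be chosen in each coordinate. Splittability is preserved too, by splitting one non-empty coordinate.
\end{proof}

For many models even a semi-decision procedure is impossible. Call a frame \emph{well-founded} if it has no infinite sequence $h_0\succeq h_1\succeq\cdots$ with $h_i\neq h_{i+1}$ for all $i$. Heaps are well-founded, as are Petri net markings with finitely many tokens and all finite separation algebras with indivisible unit.

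\begin{corollary}\label{cor:wf}
Let $\K$ be a class of well-founded separation algebras of unbounded height. Every set $S$ with $\Log(\K)\subseteq S\subseteq\Logf(\K)$ is $\Pi^0_1$-hard, already for $\mimp$-free formulae in one variable. Hence no calculus with a recursively enumerable set of theorems is sound and complete for $\K$.
\end{corollary}
\begin{proof}
In the downward reading, $h\step\top h'$ means $h\succeq h'$. If $M$ does not accept, Lemma~\ref{lem:extract} therefore shows that $\lnot\Phi^\downarrow_M$ is in $\Log(\K)$. So is its one-variable instance from Theorem~\ref{thm:one}. A well-founded algebra has an indivisible unit, since a part $u\neq\epsilon$ of $\epsilon$ would give the sequence $\epsilon,u,\epsilon,u,\dots$. If $M$ accepts, the proof of Theorem~\ref{thm:one} thus shows that this instance is not in $\Logf(\K)$.
\end{proof}

This applies even to decidable assertion languages. Quantifier-free separation logic over heaps is decidable~\cite{CYO01} and has a complete axiomatisation~\cite{DLM21}. Let $S$ be the set of its \emph{valid schemata}, that is, the propositional formulae all of whose instances by quantifier-free assertions are valid. Under a suitable store, any finite sets of heaps are defined by disjunctions of separating conjunctions of points-to assertions. So $S$ lies between $\Log$ and $\Logf$ of the heap model. Its complement is recursively enumerable, so $S$ is $\Pi^0_1$-complete, already for one schematic letter and without the wand.

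\section{Related Work}\label{sec:rel}

The undecidability of the algebraic counterpart of BBI is due to Kurucz, N\'emeti, Sain and Simon~\cite{KNSS95}, as part of a broad study of Boolean algebras with an associative operator. Brotherston and Kanovich~\cite{BK14} proved undecidability for separation algebras and for concrete heap-like models, and also examined finite valuations. Independently, Larchey-Wendling and Galmiche~\cite{LG13} treated non-deterministic, partial and total monoids. These two papers encode Minsky machines in negation-free fragments that use the wand. Our results do not cover those fragments. Their gain is in the range of models, which Theorem~\ref{thm:dich} shows to be exact in the presence of cross-split.

Closest in method are Knudstorp~\cite{Knu25} and Galatos, Jipsen, Knudstorp and Ramanayake~\cite{GJKR26}. The former proves undecidability for all associative modal logics that are valid over $\mathcal P(\N)$ with union or with disjoint union. The latter does the same for a range of logics that includes BI, with the finite subsets of $\N$ under union as the upper bound. From these papers we take the generation of a grid from a staircase by associativity, the marking of positions by residues, and the observation that a very weak negation suffices. Both allow non-commutative logics, which we do not consider. Their structures have all cubes, so Theorem~\ref{thm:undec} includes the commutative cases for BI, BBI and their extensions. To reach arbitrary classes we needed counter-models that are finite and insensitive to the surrounding algebra.

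Some other special cases were known. Andr\'eka, Givant and N\'emeti~\cite{AGN97} show that a variety of relation algebras is undecidable if it contains the complex algebra of an infinite group, or those of arbitrarily large finite groups. For the full language this covers abelian groups, and it is the earlier result nearest in spirit to ours. Undecidability for $(\N,+)$ follows from work on equations over sets of numbers~\cite{JO09}. For heaps, the failure of recursive enumerability can also be derived from the recent proofs that Medvedev's logic is undecidable~\cite{AK26,Paw26}. In abelian groups, $1$-independent sets are called dissociated, and their greedy construction is standard~\cite{TV06}. Lemma~\ref{lem:greedy} adapts it to partial addition.

Two boundaries remain to be located. Without cross-split, we do not know the least height at which the logic of all separation algebras becomes undecidable; Theorem~\ref{thm:six} shows that it is at most six. Without cancellativity, we have no characterisation of the inherently undecidable classes. The product of two monotonic counters, which does not have all cubes, is a natural first case.

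\end{document}
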